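\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tE}{\tilde{\mathcal{E}}}
\newcommand{\Oh}{\mathcal{O}}

\title{Uniform Airy Expansions for Bessel Functions of Imaginary Order\\ via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Modified Bessel functions of order $i\nu$ ($\nu>0$) can be written in terms of Airy functions and two coefficient functions. Dunster obtained expansions of these coefficient functions as $\nu\to\infty$, uniform in the right half-plane outside a neighbourhood of the turning point. We give a short, self-contained proof of his theorem. Large-$\nu$ estimates are made only on the imaginary axis, where there is no turning point and one elementary lemma handles both the Bessel and the Airy functions. The maximum principle then carries the expansions into the half-plane. The same argument shows that the re-expanded series have analytic coefficients at the turning point and remain valid there.
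\end{abstract}

\section{Introduction}

Bessel functions of imaginary order arise in Schr\"odinger equations with exponential potentials, in hydrodynamics, and in the Kontorovich--Lebedev transform; references can be found in \cite{D90,D24}. Airy-type expansions of $K_{i\nu}$ for large $\nu$ go back to Balogh \cite{Balogh}. Those of the companion solutions were given by Dunster \cite{D90}, and the general theory is in \cite[Chap.~11]{Olver}.

The functions $I_{\pm i\nu}(\nu z)$ and $K_{i\nu}(\nu z)$ are solutions of
\begin{equation}\label{ode}
\Big(z\frac{d}{dz}\Big)^{2}y=\nu^{2}(z^{2}-1)y ,
\end{equation}
which has one turning point, $z=1$, in the half-plane
\[
H=\{z\neq0:\ |\arg z|\le\tfrac12\pi\}.
\]
Following Boyd \cite{Boyd} and Dunster, Gil and Segura \cite{DGS17}, one can express them exactly through Airy functions and two coefficient functions $A(\nu,z)$ and $B(\nu,z)$. The main theorem of \cite{D24}, Theorem~4.1 there, gives explicit expansions of $A$ and $B$ that are uniform in $H$ away from $z=1$.

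The proof in \cite{D24} uses the complex Liouville--Green (LG) theory of \cite{D20}. Three solutions are constructed, each on a domain determined by progressive paths, and are then identified with Bessel functions. They are combined with the sectorial Airy expansions of \cite{DGS21}, and $A$ and $B$ are estimated from two different representations in two overlapping regions.

Our proof rests on the observation that, for each fixed $\nu$, the functions $A$ and $B$ are analytic and bounded in $H$. Their expansions therefore need only be established on the imaginary axis. There the LG variable has constant real part, so no progressive paths or domains of validity have to be determined, and one representation suffices. From the theory of special functions we use only the differential equations, connection formulas, Wronskians, and leading behaviour at $0$ and $\infty$ for \emph{fixed} order.

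The ingredients have precedents. Lemma~\ref{lem:LG} is the classical variation of parameters argument on a line, for the exponential form of expansion in \cite[Chap.~10, Ex.~2.1]{Olver} and \cite{D20}. The formal calculation of the coefficients is that of \cite{DGS17,D24}. In \cite{DGS17,DGS21} Cauchy's formula is used to pass from a loop around the turning point to its interior, and Lemma~\ref{lem:PL} is a half-plane analogue of the result for a disc in \cite[Thm.~3.1]{D21}. In those papers the expansions on the loop come from complex LG theory. What is different here is that the loop is replaced by the boundary of $H$, which makes that theory unnecessary.

The paper is arranged as follows. Section~\ref{sec:LG} gives the LG expansions on the imaginary axis. Section~\ref{sec:PL} shows how an expansion passes from this axis to $H$. In Section~\ref{sec:Airy} we define $A$ and $B$, and then state and prove the main theorem.

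\section{Liouville--Green Expansions}\label{sec:LG}

We use the variables of \cite{D24}:
\begin{equation}\label{vars}
\xi=\tfrac23\zeta^{3/2}=\int_1^z\frac{(t^2-1)^{1/2}}{t}\,dt=(z^2-1)^{1/2}-\operatorname{arcsec}z,
\qquad \beta=(z^2-1)^{-1/2},
\end{equation}
and $\sigma=\zeta^{1/2}\beta$. Let $Q=\{z\in H:\Im z\ge0\}$. These variables and their fractional powers are positive for $z>1$ and continuous in $Q\setminus\{1\}$. In the lower quadrant they take the conjugate values. We have $d\beta/d\xi=-\beta^2(1+\beta^2)$, and in $Q$
\begin{equation}\label{ends}
\xi=z-\tfrac12\pi+\Oh(z^{-1})\quad(z\to\infty),\qquad
\xi=i\ln z+\Oh(1)\quad(z\to0).
\end{equation}
For $z=ix$ with $x>0$ we have $d\xi=i(1+x^2)^{1/2}dx/x$. Thus, as $x$ increases from $0$ to $\infty$, the point $\xi$ moves up the whole line
\[
\Lambda=\{-\tfrac12\pi+i\rho:\ -\infty<\rho<\infty\},
\]
while $\beta$ moves along the segment from $-i$ to $0$.

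Taking $(t^2-1)^{1/2}$ as integration variable in \eqref{vars} and rescaling gives
\[
\sigma^3=\frac32\int_0^1\frac{p^2\,dp}{1+(z^2-1)p^2}\qquad(\Re z>0).
\]
The right side is analytic, positive for $z>0$, and nonreal for nonreal $z$. On the imaginary axis $\sigma^3=\frac32\xi\beta^3$ is also analytic and nonzero. Hence $\sigma^{1/2}$ is analytic and zero-free in $H$, the function $\zeta=(z^2-1)\sigma^2$ is analytic in $H$, and $\xi$ vanishes only at $z=1$.

The next lemma contains the only large-$\nu$ estimate for a differential equation that we need. In it, primes denote $d/d\xi$, $\|\cdot\|$ is the $L^1$ norm on $\Lambda$, and empty sums are zero.

\begin{lemma}\label{lem:LG}
Let $\psi,E_1,E_2,\ldots$ be smooth on $\Lambda$ and independent of $\nu$. Suppose that each $E_s\to0$ as $\rho\to+\infty$, and that the derivatives $F_s=E_s'$ are bounded, are absolutely integrable, and satisfy
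\begin{equation}\label{rec}
F_1=\tfrac12\psi,\qquad F_{s+1}=-\tfrac12F_s'-\tfrac12\sum_{j=1}^{s-1}F_jF_{s-j}\quad(s\ge1).
\end{equation}
Let $\lambda=\pm\nu$, and for each $\nu$ let $W$ be a solution of $W''=(\nu^2+\psi)W$ such that $e^{-\lambda\xi}W\to1$ as $\rho\to+\infty$. Then for each $n\ge1$, uniformly on $\Lambda$,
\[
e^{-\lambda\xi}W=\exp\Big\{\sum_{s=1}^{n}\frac{E_s}{\lambda^s}\Big\}+\Oh(\nu^{-n-1})\qquad(\nu\to\infty).
\]
\end{lemma}

\begin{proof}
Write $h=e^{-\lambda\xi}W$, and let $h_n$ be the exponential on the right. Then $h''+2\lambda h'=\psi h$, and \eqref{rec} gives $h_n''+2\lambda h_n'=(\psi+R_n)h_n$, where
\[
R_n=-\frac{2F_{n+1}}{\lambda^n}+\sum_{\substack{1\le j,k\le n\\ j+k>n}}\frac{F_jF_k}{\lambda^{j+k}}.
\]
Each $E_s$ is bounded, so $\|R_nh_n\|=\Oh(\nu^{-n})$. The difference $\epsilon=h-h_n$ tends to $0$ as $\rho\to+\infty$. Hence $M=\sup_{\rho\ge\rho_0}|\epsilon|$ is finite for every $\rho_0$, and
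\[
\epsilon(\xi)=\frac1{2\lambda}\int_{-\pi/2+i\infty}^{\xi}\big\{1-e^{2\lambda(t-\xi)}\big\}(\psi\epsilon-R_nh_n)(t)\,dt .
\]
Indeed, both sides solve $y''+2\lambda y'=\psi\epsilon-R_nh_n$. They therefore differ by $c_1+c_2e^{-2\lambda\xi}$, and this tends to $0$ along $\Lambda$ only if $c_1=c_2=0$. The exponential in the integral has modulus $1$, so $\nu M\le\|\psi\|M+\|R_nh_n\|$. Since $\rho_0$ is arbitrary,
\begin{equation}\label{bound}
\sup_\Lambda|h-h_n|\le\frac{\|R_nh_n\|}{\nu-\|\psi\|}\qquad(\nu>\|\psi\|),
\end{equation}
and the lemma follows.
\end{proof}

We apply this to three pairs of functions. Put $\tau=\nu^{2/3}\zeta$ and $\Ai_j(\tau)=\Ai(\tau e^{-2\pi ij/3})$, and let $\Ai_j'=d\Ai_j/d\tau$. For $z\in Q\setminus\{1\}$ define $u_\pm$, $v_\pm$ and $\tilde v_\pm$ by
\begin{equation}\label{six}
\begin{aligned}
e^{-\nu\xi}u_-&=\Big(\frac{2\nu}{\pi\beta}\Big)^{1/2}e^{\pi\nu/2}K_{i\nu}(\nu z),&
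e^{\nu\xi}u_+&=-i\Big(\frac{2\nu}{\pi\beta}\Big)^{1/2}e^{-\pi\nu/2}K_{i\nu}(\nu ze^{-\pi i}),\\
e^{-\nu\xi}v_-&=2\pi^{1/2}\tau^{1/4}\Ai(\tau),&
e^{\nu\xi}v_+&=2\pi^{1/2}e^{-\pi i/6}\tau^{1/4}\Ai_1(\tau),\\
e^{-\nu\xi}\tilde v_-&=-2\pi^{1/2}\tau^{-1/4}\Ai'(\tau),&
e^{\nu\xi}\tilde v_+&=2\pi^{1/2}e^{-\pi i/6}\tau^{-1/4}\Ai_1'(\tau).
\end{aligned}
\end{equation}
The coefficients in their expansions are those of \cite{D24}. For the first pair they are the polynomials given by $\mathrm E_1(\beta)=\frac1{24}\beta(5\beta^2+3)$ and
\begin{equation}\label{Es}
\mathrm E_{s+1}(\beta)=\tfrac12\beta^2(1+\beta^2)\mathrm E_s'(\beta)
+\tfrac12\int_0^\beta p^2(1+p^2)\sum_{j=1}^{s-1}\mathrm E_j'(p)\mathrm E_{s-j}'(p)\,dp\quad(s\ge1),
\end{equation}
where the primes denote derivatives of the polynomials. For the other two pairs we need the sequences $a_s$ and $\tilde a_s$. They start from $a_1=\frac5{72}$ and $\tilde a_1=-\frac7{72}$, and both obey
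\begin{equation}\label{as}
b_{s+1}=\tfrac12(s+1)b_s+\tfrac12\sum_{j=1}^{s-1}b_jb_{s-j}\quad(s\ge1).
\end{equation}

\begin{lemma}\label{lem:six}
{\rm(i)} For fixed $\nu>0$, each of $u_\pm,v_\pm,\tilde v_\pm$ tends to $1$ as $z\to\infty$ in $Q$, and is bounded as $z\to0$ in $Q$.

{\rm(ii)} As $\nu\to\infty$, uniformly on the positive imaginary axis,
\[
u_\pm\sim\exp\sum_{s=1}^\infty\frac{\mathrm E_s(\beta)}{(\pm\nu)^s},\qquad
v_\pm\sim\exp\sum_{s=1}^\infty\frac{a_s}{s(\pm\nu\xi)^s},\qquad
\tilde v_\pm\sim\exp\sum_{s=1}^\infty\frac{\tilde a_s}{s(\pm\nu\xi)^s}.
\]
\end{lemma}

\begin{proof}
(i) The limits at infinity follow from \eqref{ends} and the large-argument formulas \cite[Eqs.~10.25.3, 9.7.5, 9.7.6]{DLMF}
\begin{gather*}
K_{i\nu}(t)\sim\Big(\frac{\pi}{2t}\Big)^{1/2}e^{-t}\qquad(|\arg t|\le\pi),\\
\Ai(t)\sim\frac{\exp(-\frac23t^{3/2})}{2\pi^{1/2}t^{1/4}},\qquad \Ai'(t)\sim-t^{1/2}\Ai(t)\qquad(|\arg t|\le\tfrac34\pi).
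\end{gather*}
The Airy formulas apply to both $\tau$ and $\tau e^{-2\pi i/3}$, because $\zeta\sim(\frac32z)^{2/3}$.

As $z\to0$, both $\Re\xi$ and $1/\beta$ are bounded, while $\tau\to\infty$. The function $K_{i\nu}(t)$ is a combination of $t^{\pm i\nu}$ with entire coefficients, so $u_\pm$ are bounded. For any $\tau$, two of the three numbers $\tau e^{-2\pi ij/3}$ have principal argument in $[-\frac23\pi,\frac23\pi]$, and any two of the $\Ai_j$ form a basis of solutions of Airy's equation. So for each solution $y$ of that equation, $\tau^{1/4}y$ and $\tau^{-1/4}dy/d\tau$ are $\Oh(e^{\nu|\Re\xi|})$ as $\tau\to\infty$. Hence $v_\pm$ and $\tilde v_\pm$ are bounded.

(ii) In the variable $\xi$, equation \eqref{ode}, Airy's equation, and the equation for the derivative of an Airy function all have the form $y''+2(m'/m)y'=\nu^2y$. Then $W=my$ satisfies $W''=(\nu^2+\psi)W$ with $\psi=m''/m$. Up to factors independent of $z$, the rows of \eqref{six} are such functions $W$, with the following data.
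\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 & m & \psi & E_s\\ \hline
u_\pm & \beta^{-1/2} & -\frac14\beta^2(1+\beta^2)(1+5\beta^2) & \mathrm E_s(\beta)\\
v_\pm & \xi^{1/6} & -\frac5{36}\xi^{-2} & a_s/(s\xi^s)\\
\tilde v_\pm & \xi^{-1/6} & \frac7{36}\xi^{-2} & \tilde a_s/(s\xi^s)
\end{array}
\]
In the first row $F_s=-\beta^2(1+\beta^2)\mathrm E_s'(\beta)$, and \eqref{rec} is obtained by differentiating \eqref{Es}. Also $\mathrm E_s(0)=0$, and $F_s$ is bounded and integrable because $\beta$ traverses a finite segment. In the other rows $F_s$ is $-a_s\xi^{-s-1}$ or $-\tilde a_s\xi^{-s-1}$, and \eqref{rec} reduces to \eqref{as}. In each row $F_1=\frac12\psi$, and (i) supplies the normalisation at infinity. Lemma~\ref{lem:LG} now gives the result.
\end{proof}

\section{Extension from the Imaginary Axis}\label{sec:PL}

Let $\mathcal H$ be the space of functions that are bounded and continuous in $H$ and analytic in its interior. For $f\in\mathcal H$ we have the Phragm\'en--Lindel\"of identity
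\begin{equation}\label{PL}
\sup_{z\in H}|f(z)|=\sup_{x\in\mathbb R\setminus\{0\}}|f(ix)|.
\end{equation}
To prove it, note that for $\varepsilon>0$ the factor $z^\varepsilon(1+z)^{-2\varepsilon}$ has modulus at most $1$ in $H$ and vanishes at $0$ and $\infty$. Apply the maximum principle to its product with $f$, and let $\varepsilon\to0$.

\begin{lemma}\label{lem:PL}
Let $f_\nu\in\mathcal H$ for each $\nu>0$; no bound uniform in $\nu$ is assumed. Suppose that $f_\nu\sim\sum_{s\ge0}c_s\nu^{-2s}$ as $\nu\to\infty$, uniformly on the imaginary axis with $0$ removed. Then each $c_s$ extends to a member of $\mathcal H$, and the expansion holds uniformly in $H$.
\end{lemma}

\begin{proof}
Suppose that $c_s$ has been extended for all $s<n$, where $n\ge0$. Then
\[
g_\nu=\nu^{2n}\Big(f_\nu-\sum_{s<n}c_s\nu^{-2s}\Big)
\]
belongs to $\mathcal H$ and converges to $c_n$ uniformly on the axis. By \eqref{PL} applied to $g_\nu-g_\mu$, it converges uniformly in $H$. The limit lies in $\mathcal H$ and extends $c_n$. In particular $g_\nu=\Oh(1)$ uniformly in $H$ as $\nu\to\infty$, which is the required remainder estimate. The lemma follows by induction.
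\end{proof}

\section{Airy Expansions}\label{sec:Airy}

The companion of $K_{i\nu}$ used in \cite{D24} is $L_{i\nu}=\pi(I_{i\nu}+I_{-i\nu})/\{2\sinh(\pi\nu)\}$. Write
\[
w_j=\Ai_j(\tau)A+\Ai_j'(\tau)B\quad(j=0,\pm1),\qquad w_2=\Bi(\tau)A+\Bi'(\tau)B,
\]
and define $A=A(\nu,z)$ and $B=B(\nu,z)$ by the two equations
\begin{equation}\label{repI}
I_{\pm i\nu}(\nu z)=\frac{2^{1/2}e^{\mp\pi i/6}e^{\pi\nu/2}}{\nu^{1/3}}\Big(\frac{\zeta}{z^2-1}\Big)^{1/4}w_{\pm1}.
\end{equation}
The fourth root is $\sigma^{1/2}$, and the Wronskian of $\Ai_1$ and $\Ai_{-1}$ is a nonzero constant. Hence $A$ and $B$ are uniquely determined and analytic in $H$. Conjugation interchanges the two equations, so
\begin{equation}\label{sym}
A(\nu,\bar z)=\overline{A(\nu,z)},\qquad B(\nu,\bar z)=\overline{B(\nu,z)}.
\end{equation}
The connection formulas \cite[Eqs.~10.27.4, 9.2.12, 9.2.10]{DLMF}
\[
K_{i\nu}=\frac{\pi i(I_{i\nu}-I_{-i\nu})}{2\sinh(\pi\nu)},\quad
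\Ai=e^{\pi i/3}\Ai_1+e^{-\pi i/3}\Ai_{-1},\quad
\Bi=e^{-\pi i/6}\Ai_1+e^{\pi i/6}\Ai_{-1}
\]
then give
\begin{equation}\label{repK}
\begin{pmatrix}K_{i\nu}(\nu z)\\ L_{i\nu}(\nu z)\end{pmatrix}
=\frac{\pi e^{\pi\nu/2}}{2^{1/2}\nu^{1/3}\sinh(\pi\nu)}\Big(\frac{\zeta}{z^2-1}\Big)^{1/4}
\begin{pmatrix}w_0\\ w_2\end{pmatrix}.
\end{equation}

We next express $A$ and $B$ through the functions \eqref{six}. Put $q=e^{-2\pi\nu}$ and $\hat B=\nu^{1/3}\zeta^{1/2}B$. By \cite[Eq.~10.34.2]{DLMF},
\[
\pi iI_{i\nu}(t)=K_{i\nu}(te^{-\pi i})-e^{-\pi\nu}K_{i\nu}(t).
\]
So in $Q\setminus\{1\}$ the equations for $I_{i\nu}$ in \eqref{repI} and for $K_{i\nu}$ in \eqref{repK} become
\[
v_+A+\tilde v_+\hat B=u_++iqe^{-2\nu\xi}u_-,\qquad v_-A-\tilde v_-\hat B=(1-q)u_- .
\]
The Wronskian $\Ai\,\Ai_1'-\Ai'\Ai_1=e^{\pi i/6}/(2\pi)$ \cite[Eq.~9.2.8]{DLMF} says that $v_+\tilde v_-+v_-\tilde v_+=2$. Therefore
\begin{equation}\label{exact}
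\begin{aligned}
2A&=u_+\tilde v_-+(1-q)u_-\tilde v_++iqe^{-2\nu\xi}u_-\tilde v_-,\\
2\hat B&=u_+v_--(1-q)u_-v_++iqe^{-2\nu\xi}u_-v_- .
\end{aligned}
\end{equation}

The products in \eqref{exact} lead to the coefficients
\begin{equation}\label{calE}
\E_s(z)=\mathrm E_s(\beta)+\frac{(-1)^sa_s}{s\xi^s},\qquad
\tE_s(z)=\mathrm E_s(\beta)+\frac{(-1)^s\tilde a_s}{s\xi^s}.
\end{equation}
Define $d_s$ and $\tilde d_s$, which are polynomials in $\beta$ and $1/\xi$, by the formal identities
\[
\exp\sum_{s\ge1}\frac{\E_s}{\nu^s}=\sum_{s\ge0}\frac{d_s}{\nu^s},\qquad
\exp\sum_{s\ge1}\frac{\tE_s}{\nu^s}=\sum_{s\ge0}\frac{\tilde d_s}{\nu^s},
\]
and set $\mathrm A_s=\tilde d_{2s}$ and $\mathrm B_s=\zeta^{-1/2}d_{2s+1}$.

Finally, $\zeta^{1/2}$ has a branch point at $z=1$, so we shall use the weight $\omega=(z+1)\sigma$ in its place. This is analytic and zero-free in $H$, is real for $z>0$, and satisfies
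\begin{equation}\label{omega}
|\omega|=\Big|\frac{z+1}{z-1}\Big|^{1/2}|\zeta|^{1/2}\ge|\zeta|^{1/2}.
\end{equation}
The ratio $|\omega/\zeta^{1/2}|$ equals $1$ on the imaginary axis and tends to $1$ at $0$ and $\infty$. In particular $1/\omega$ is bounded in $H$.

We can now state the main result. Part (a) is \cite[Thm.~4.1]{D24}, with the remainders written out. Part (b) contains the re-expansions that are obtained there afterwards with the help of \cite{D21}.

\begin{theorem}\label{thm:main}
For $\nu>0$ the functions $I_{\pm i\nu}(\nu z)$, $K_{i\nu}(\nu z)$ and $L_{i\nu}(\nu z)$ have the representations \eqref{repI} and \eqref{repK}, in which $A$ and $B$ are analytic at every point of $H$. Fix $n\ge1$ and $\delta>0$, and let $\nu\to\infty$.

{\rm(a)} Uniformly for $z\in H$ with $|z-1|\ge\delta$,
\begin{align}
A(\nu,z)&=\exp\Big\{\sum_{s=1}^{n-1}\frac{\tE_{2s}(z)}{\nu^{2s}}\Big\}
\cosh\Big\{\sum_{s=0}^{n-1}\frac{\tE_{2s+1}(z)}{\nu^{2s+1}}\Big\}+\Oh(\nu^{-2n}),\label{Aexp}\\
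B(\nu,z)&=\frac1{\nu^{1/3}\zeta^{1/2}}\bigg[\exp\Big\{\sum_{s=1}^{n-1}\frac{\E_{2s}(z)}{\nu^{2s}}\Big\}
\sinh\Big\{\sum_{s=0}^{n-1}\frac{\E_{2s+1}(z)}{\nu^{2s+1}}\Big\}+\Oh(\nu^{-2n-1})\bigg].\label{Bexp}
\end{align}

{\rm(b)} Each $\mathrm A_s$ and $\mathrm B_s$ extends analytically to $\Re z>0$, including $z=1$. Uniformly in all of $H$,
\begin{equation}\label{reg}
A(\nu,z)=\sum_{s=0}^{n-1}\frac{\mathrm A_s(z)}{\nu^{2s}}+\Oh(\nu^{-2n}),\qquad
\nu^{4/3}B(\nu,z)=\sum_{s=0}^{n-1}\frac{\mathrm B_s(z)}{\nu^{2s}}+\frac{\Oh(\nu^{-2n})}{\omega}.
\end{equation}
\end{theorem}

\begin{proof}
The representations and the analyticity were established above. We prove (b) by applying Lemma~\ref{lem:PL} to $A$ and to $\nu^{4/3}\omega B=\nu\omega\zeta^{-1/2}\hat B$.

First fix $\nu$. By \eqref{ends}, the factor $e^{-2\nu\xi}$ is bounded as $z\to0$ or $z\to\infty$ in $Q$. By Lemma~\ref{lem:six}(i) and \eqref{exact}, so are $A$ and $\hat B$. In view of \eqref{sym} and \eqref{omega}, both $A$ and $\nu^{4/3}\omega B$ belong to $\mathcal H$.

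Now let $\nu\to\infty$ with $z$ on the positive imaginary axis. There $|qe^{-2\nu\xi}|=e^{-\pi\nu}$, and $\beta$ and $1/\xi$ are bounded. Lemma~\ref{lem:six}(ii) shows that the terms of \eqref{exact} containing $q$ are exponentially small and that
\[
u_\pm\tilde v_\mp\sim\sum_{s\ge0}\frac{\tilde d_s}{(\pm\nu)^s},\qquad
u_\pm v_\mp\sim\sum_{s\ge0}\frac{d_s}{(\pm\nu)^s},
\]
all uniformly. Adding the first pair and subtracting the second, we obtain the uniform expansions
\[
A\sim\sum_{s\ge0}\frac{\mathrm A_s}{\nu^{2s}},\qquad
\nu^{4/3}\omega B\sim\sum_{s\ge0}\frac{\omega\mathrm B_s}{\nu^{2s}}.
\]
By \eqref{sym} they also hold on the negative imaginary axis. Lemma~\ref{lem:PL} extends them to $H$, with coefficients in $\mathcal H$.

These coefficients are still $\mathrm A_s$ and $\omega\mathrm B_s$. Indeed, in either quadrant the difference between a coefficient and its explicit formula is analytic inside, is continuous up to the boundary except possibly at $0$ and $1$, and vanishes on the imaginary half-axis. By Schwarz reflection and the identity theorem it vanishes identically. This proves (b).

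For $|z-1|\ge\delta$ the quantities $\beta$ and $1/\xi$ are bounded, and hence so is each $\E_s$ and $\tE_s$. The main term of \eqref{Aexp} is the even part, in $1/\nu$, of $\exp\sum_{s=1}^{2n-1}\tE_s\nu^{-s}$. The main term in the brackets of \eqref{Bexp} is the odd part of $\exp\sum_{s=1}^{2n-1}\E_s\nu^{-s}$. By Taylor's theorem these are, uniformly,
\[
\sum_{s=0}^{n-1}\frac{\mathrm A_s}{\nu^{2s}}+\Oh(\nu^{-2n})\qquad\text{and}\qquad
\frac{\zeta^{1/2}}{\nu}\sum_{s=0}^{n-1}\frac{\mathrm B_s}{\nu^{2s}}+\Oh(\nu^{-2n-1}),
\]
respectively. Since $|\zeta^{1/2}/\omega|\le1$, part (a) follows from \eqref{reg}.
\end{proof}

The passage to the half-plane costs nothing in the constants. By \eqref{PL} and \eqref{sym}, the first remainder in \eqref{reg}, and $\omega$ times the second, have the same suprema in $H$ as on the positive imaginary axis. There they can be bounded explicitly from \eqref{bound} and \eqref{exact}, and any such uniform bound then holds at the turning point too. The LG expansions off the axis and their pointwise error bounds are separate results of \cite{D24}, which we have neither used nor reproved.

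\begin{thebibliography}{99}

\bibitem{Balogh} C.~B. Balogh, \emph{Asymptotic expansions of the modified Bessel function of the third kind of imaginary order}, SIAM J. Appl. Math., 15 (1967), pp.~1315--1323.

\bibitem{Boyd} W.~G.~C. Boyd, \emph{Asymptotic expansions for the coefficient functions that arise in turning-point problems}, Proc. Roy. Soc. London Ser. A, 410 (1987), pp.~35--60.

\bibitem{D90} T.~M. Dunster, \emph{Bessel functions of purely imaginary order, with an application to second-order linear differential equations having a large parameter}, SIAM J. Math. Anal., 21 (1990), pp.~995--1018.

\bibitem{D20} T.~M. Dunster, \emph{Liouville--Green expansions of exponential form, with an application to modified Bessel functions}, Proc. Roy. Soc. Edinburgh Sect. A, 150 (2020); arXiv:1708.00548.

\bibitem{D21} T.~M. Dunster, \emph{Nield--Kuznetsov functions and Laplace transforms of parabolic cylinder functions}, SIAM J. Math. Anal., 53 (2021); arXiv:2102.11322.

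\bibitem{D24} T.~M. Dunster, \emph{Uniform asymptotic expansions for Bessel functions of imaginary order and their zeros}, arXiv:2412.12595 (2024).

\bibitem{DGS17} T.~M. Dunster, A.~Gil, and J.~Segura, \emph{Computation of asymptotic expansions of turning point problems via Cauchy's integral formula: Bessel functions}, Constr. Approx., 46 (2017); arXiv:1607.08269.

\bibitem{DGS21} T.~M. Dunster, A.~Gil, and J.~Segura, \emph{Simplified error bounds for turning point expansions}, Anal. Appl., 19 (2021); arXiv:1909.13415.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \texttt{https://dlmf.nist.gov/}.

\bibitem{Olver} F.~W.~J. Olver, \emph{Asymptotics and Special Functions}, A K Peters, Wellesley, MA, 1997.

\end{thebibliography}
\end{document}
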